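\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{Finite Quotients of Projective Limits and Ultraproducts:\\ Short Proofs of the Theorems of Nahlus and Yang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which finite groups are abstract quotients of a limit of finite groups from a given class? Nahlus and Yang proved that for classes of groups close to being simple, only the expected quotients occur, whereas every finite group is a quotient of an ultraproduct of finite perfect groups.

This paper gives short proofs of both theorems. For perfect groups, we evaluate elements of a wreath product at a coordinate that they fix, and take a limit along an ultrafilter. The argument is elementary, and it removes the appeal to the restricted Burnside problem. For the nearly simple classes, we reduce directly to a product of finitely many groups.
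\end{abstract}

\section{Introduction}

\subsection{Background and Main Results}

A profinite group may have finite quotients which are not continuous, and these need not resemble the finite groups from which it was built. Since an ultraproduct of finite groups is a quotient of their direct product, the study of abstract quotients of profinite groups includes that of quotients of ultraproducts. For the latter, see the work of Nikolov, Schneider and Thom \cite{NST18} on a question of Zilber. For parallel questions about Lie algebras, see Bergman and Nahlus \cite{BN11}.

For some classes nothing unexpected happens. For instance, a finite quotient of a pro-solvable group is solvable \cite[Corollary 4.2.4]{RZ00}. The first main result of Nahlus and Yang treats several non-solvable classes.

\begin{thm}[{\cite[Theorem 1.3]{NY21}}]
\label{thm:main1}
Let $B$ be a finite quotient of a pro-$\mathcal{C}$ group.
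\begin{enumerate}[(a)]
\item If $\mathcal{C}$ consists of the finite semisimple groups, then $B\in\mathcal{C}$.
\item If $\mathcal{C}$ consists of the finite direct products of almost simple groups, then $B$ is a direct product of almost simple groups and a solvable group.
\item If $\mathcal{C}$ consists of the finite perfect groups of commutator width at most $d$, then $B\in\mathcal{C}$.
\item If $\mathcal{C}$ consists of the finite central products of quasisimple groups, then $B\in\mathcal{C}$.
\end{enumerate}
\end{thm}

What if the bound $d$ is dropped? Finite perfect groups can have arbitrarily large commutator width, as examples of Holt and Plesken \cite{HP89} show, so a direct product of finite perfect groups need not be perfect. The second main result of Nahlus and Yang says that there is then no restriction on the finite quotients at all.

\begin{thm}[{\cite[Theorems 1.4 and 1.6]{NY21}}]
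\label{thm:main2}
Let $G$ be a finite group. There are finite perfect groups $P_1,P_2,\dots$ such that $\prod_{n\to\omega}P_n$ maps onto $G$ for every non-principal ultrafilter $\omega$ on $\N$. In particular, so does $\prod_{n}P_n$, which is the projective limit of the surjective system of finite perfect groups $P_1\times\dots\times P_n$.
\end{thm}

We know of no earlier proof of Theorem~\ref{thm:main2} other than the one in \cite{NY21}. That proof uses Zelmanov's solution of the restricted Burnside problem to replace $G$ by a restricted Burnside group, and passes to cyclic groups by means of a coproduct functor. It then settles the cyclic case by constructing a sequence of modules and analyzing the ultraproduct of their duals.

The proof below handles $G$ directly, and uses nothing beyond the perfectness of $\A_5$ and the existence of ultrafilters. It keeps one idea from \cite{NY21}: the homomorphism is a limit of maps (a ``consensus'', in their terminology) along an auxiliary ultrafilter, chosen so that the action of any given group element can be ignored. What is different is the action. We let a perfect group which needs many generators permute the cosets of all its proper subgroups. Any few elements then have a common fixed point, although the whole group has none. Evaluation at a fixed point is multiplicative whether or not $G$ is abelian, so no reductions are needed.

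\subsection{Outline of the paper}

Section~\ref{sec:simple} proves Theorem~\ref{thm:main1}. As in \cite{NY21}, this part depends on the classification of finite simple groups. However, it needs no ultrafilters, minimal counterexamples or universal covering groups.
\begin{itemize}
\item Section~\ref{subsec:prelim} lists the facts quoted, and identifies the limits in (a) and (b) as direct products.
\item Section~\ref{subsec:almost} proves (a) and (b) together, by separating the large factors from the small ones.
\item Sections~\ref{subsec:width} and~\ref{subsec:quasi} prove (c), and deduce (d) from (a) and (c).
\end{itemize}

Section~\ref{sec:perfect} proves Theorem~\ref{thm:main2}, and is independent of Section~\ref{sec:simple}.
\begin{itemize}
\item Section~\ref{subsec:Pn} defines $P_n$ inside a wreath product.
\item Section~\ref{subsec:psi} defines the homomorphism onto $G$.
\end{itemize}

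\subsection{Notations and Conventions}

We write $\N=\{1,2,\dots\}$, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. The identity element is $e$, and groups act on the right. Homomorphisms and quotients are not assumed to be continuous. A pro-$\mathcal{C}$ group is the limit $G=\varprojlim G_\lambda$ of a surjective inverse system of groups in $\mathcal{C}$ over a directed set. Such a group is compact, and it maps onto each $G_\lambda$.

A \emph{semisimple} group is a direct product of non-abelian finite simple groups. A group $A$ is \emph{almost simple} with socle $S$ if $S\leq A\leq\Aut(S)$ for a non-abelian finite simple group $S$. In this case $A$ has trivial center, and $S$ is its only minimal normal subgroup. A \emph{quasisimple} group is a finite perfect central extension of a non-abelian simple group. A group is a \emph{central product} of subgroups which generate it and pairwise commute. It has \emph{commutator width} at most $d$ if each element is a product of $d$ commutators.

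Let $\U$ be an ultrafilter on a set $I$. For a family $(g_i)_{i\in I}$ in a finite group, $\lim_{i\to\U}g_i$ is the unique $g$ with $\{i:g_i=g\}\in\U$. This limit respects products, and depends only on the values $g_i$ for $i$ in any one member of $\U$. The ultraproduct $\prod_{n\to\omega}P_n$ is $\prod_nP_n$ modulo the sequences $(p_n)$ with $\{n:p_n=e\}\in\omega$.

\section{Projective limits of nearly simple groups}
\label{sec:simple}

\subsection{Preliminaries on direct products}
\label{subsec:prelim}

We quote four standard facts.
\begin{itemize}
\item[(F1)] For each $m\in\N$ there are $c,k\in\N$ such that, in a non-abelian finite simple group of order greater than $c$, every element is a product of $k$ $m$-th powers. This is due to Mart\'inez and Zelmanov \cite{MZ96} and to Saxl and Wilson \cite{SW97}. See \cite{GT15} for explicit constants.
\item[(F2)] If $A$ is almost simple with socle $S$, then $A/S$ is solvable. This is Schreier's conjecture, which follows from the classification.
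\item[(F3)] A finite quotient of a pro-solvable group is solvable \cite[Corollary 4.2.4]{RZ00}.
\item[(F4)] A quasisimple group has commutator width at most $2$ \cite{LOST11}.
\end{itemize}
The last three are also used in \cite{NY21}. The first takes the place of Yang's theorem \cite{Yang16} on ultraproducts of finite simple groups.

\begin{lem}
\label{lem:finite}
Let $\pi:A_1\times\dots\times A_r\times R\to B$ be a surjective homomorphism, where each $A_i$ is almost simple and $R$ is solvable. Let $J$ be the set of $i$ such that $\pi$ is injective on $A_i$, and let $R_0$ be generated by $\pi(R)$ and the $\pi(A_i)$ with $i\notin J$. Then $R_0$ is solvable, and
\[
B=R_0\times\prod_{i\in J}\pi(A_i).
\]
If all $A_i$ are simple and $R$ is trivial, then $R_0$ is trivial, so $B$ is semisimple.
\end{lem}
\begin{proof}
The images of the factors generate $B$ and pairwise commute. For $i\in J$ the group $\pi(A_i)$ has trivial center, so it meets the product of the other images trivially. This gives the direct decomposition. For $i\notin J$ the map $\pi$ kills the socle of $A_i$, so $\pi(A_i)$ is solvable by (F2), and it is trivial if $A_i$ is simple.
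\end{proof}

The next lemma is known; see \cite[Lemma 8.2.3]{RZ00} and \cite[Section 2]{NY21}. We include the proof.

\begin{lem}
\label{lem:product}
Let $G=\varprojlim G_\lambda$ be the limit of a surjective system of finite direct products of almost simple groups. Then $G$ is a direct product of almost simple groups. These are simple if every $G_\lambda$ is semisimple.
\end{lem}
\begin{proof}
An almost simple group is non-solvable and directly indecomposable. So by Lemma~\ref{lem:finite}, a homomorphism from $G_\lambda$ onto an almost simple group is an isomorphism on one factor of $G_\lambda$ and trivial on the others.

Let $N$ range over the open normal subgroups of $G$ with $G/N$ almost simple, and consider the natural map $G\to\prod_NG/N$. It is injective, since the projections to the factors of the groups $G_\lambda$ separate points. Any finitely many of the maps $G\to G/N$ factor through a single $G_\lambda$, where by the first paragraph they become projections onto distinct factors. Hence the image is dense, and by compactness it is the whole product. Each $G/N$ is isomorphic to a factor of some $G_\lambda$, which gives the last assertion.
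\end{proof}

\subsection{Semisimple and almost simple groups}
\label{subsec:almost}

Large simple factors are removed by taking powers, as in \cite{MZ96,SW97} (see also \cite[Section 2]{Klopsch16}). Small factors are handled by the classical argument that a direct power of a finite group is locally finite.

\begin{proof}[Proof of Theorem~\ref{thm:main1}(a) and (b)]
By Lemma~\ref{lem:product}, we have a surjective homomorphism $\phi:\prod_{i\in I}A_i\to B$, where $A_i$ is almost simple with socle $S_i$, and $A_i=S_i$ in case (a). Take $c,k$ from (F1) for $m=|B|$. Put
\[
I_0=\{i\in I:|S_i|\leq c\},\qquad K=\prod_{i\in I_0}A_i,\qquad L=\prod_{i\notin I_0}A_i.
\]

Every element of $\prod_{i\notin I_0}S_i$ is a product of $k$ $m$-th powers, so it is killed by $\phi$. Thus $R=\phi(L)$ is a finite quotient of $\prod_{i\notin I_0}A_i/S_i$. It is solvable by (F2) and (F3), and it is trivial in case (a).

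For $i\in I_0$ we have $|A_i|\leq c!$, so we may assume that these $A_i$ come from a finite list of groups. Choose a finite subset $F\subseteq K$ with $\phi(F)=\phi(K)$. Call $i,j\in I_0$ equivalent if $A_i=A_j$ and $x_i=x_j$ for all $x\in F$. There are finitely many equivalence classes. The elements of $K$ which are constant on each class form a subgroup $D\supseteq F$, isomorphic to a finite direct product of groups $A_i$, one for each class.

Now $B=\phi(D)R$, and the two subgroups commute. So $B$ is a quotient of $D\times R$, and Lemma~\ref{lem:finite} finishes the proof.
\end{proof}

\subsection{Perfect groups with bounded commutator width}
\label{subsec:width}

This case is the usual compactness argument, as in \cite{NY21}.

\begin{proof}[Proof of Theorem~\ref{thm:main1}(c)]
Let $B$ be a quotient of $G=\varprojlim G_\lambda$, with $G_\lambda\in\mathcal{C}$. The set of products of $d$ commutators in $G$ is closed, being a continuous image of $G^{2d}$. It is dense, since it maps onto each $G_\lambda$. So $G$ has commutator width at most $d$, and therefore so does $B$.
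\end{proof}

\subsection{Quasisimple groups}
\label{subsec:quasi}

For direct products of quasisimple groups, the following deduction is in \cite{NY21}. It applies just as well to the projective limit itself.

\begin{proof}[Proof of Theorem~\ref{thm:main1}(d)]
Let $B$ be a finite quotient of $G=\varprojlim G_\lambda$, with $G_\lambda\in\mathcal{C}$. Each $G_\lambda$ is a quotient of a finite direct product of quasisimple groups. So $G_\lambda/Z(G_\lambda)$ is semisimple, and $G_\lambda$ has commutator width at most $2$ by (F4). By (c), $B$ is perfect. The natural map $G\to\varprojlim G_\lambda/Z(G_\lambda)$ has central kernel, and it is onto by compactness. Let $C\leq Z(B)$ be the image of this kernel. By (a), $B/C=T_1\times\dots\times T_r$ with each $T_i$ non-abelian simple.

Let $M_i$ be the preimage of $T_i$ in $B$, and put $Q_i=M_i'$. Then $M_i=Q_iC$, so $Q_i=(Q_iC)'=Q_i'$, and $Q_i$ is quasisimple. For $j\neq i$ and $y\in Q_j$, the map $x\mapsto[x,y]$ is a homomorphism from the perfect group $Q_i$ to the central subgroup $C$, so it is trivial. Finally, $B=B'=(Q_1\cdots Q_rC)'=Q_1\cdots Q_r$. Hence $B$ is the central product of the $Q_i$.
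\end{proof}

\section{Perfect groups with arbitrary finite quotients in the limit}
\label{sec:perfect}

Throughout this section, $G$ is a fixed finite group.

\subsection{Constructing the groups $P_n$}
\label{subsec:Pn}

Let $S_n$ be a finite perfect group which cannot be generated by $n$ elements. The direct power $\A_5^N$ with $N=60^n+1$ will do. Indeed, if we write $n$ of its elements as the rows of a matrix, then two columns $i\neq j$ coincide, so these elements lie in the proper subgroup $\{a:a_i=a_j\}$. (This is classical; for much sharper results see P.~Hall \cite{Hall36}.)

Let $X_n$ be the set of all right cosets of all proper subgroups of $S_n$, on which $S_n$ acts by right multiplication. Each proper subgroup $H$ is itself a point of $X_n$, and it is fixed by the elements of $H$. Form the wreath product $G^{X_n}\rtimes S_n$, where $f^s(x)=f(xs^{-1})$ for $f:X_n\to G$ and $s\in S_n$. Its multiplication is given by
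\begin{equation}
\label{eq:mult}
(fs)(f's')=f''ss',\qquad\text{where }f''(x)=f(x)f'(xs).
\end{equation}

We define $P_n$ to be the normal closure of $S_n$ in $G^{X_n}\rtimes S_n$. It is finite, and it is perfect because it is generated by perfect subgroups.

\begin{lem}
\label{lem:witness}
For each $g\in G$, there is $t_n\in P_n\cap G^{X_n}$ such that $t_n(H)=g$ for every proper subgroup $H$ of $S_n$.
\end{lem}
\begin{proof}
Fix a proper subgroup $H$, and pick $s\in S_n-H$. Let $\delta\in G^{X_n}$ take the value $g$ at $H$ and $e$ elsewhere. Then
\[
(\delta^s)^{-1}\delta=s^{-1}s^\delta\in P_n\cap G^{X_n}.
\]
The function $\delta^s$ is trivial away from the point $Hs$, which is not a subgroup. So the displayed element takes the value $g$ at $H$, and the value $e$ at every other proper subgroup. Let $t_n$ be the product of these elements, one for each $H$, in any order.
\end{proof}

\subsection{The ultrafilter $\U$ and the homomorphism $\psi$}
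\label{subsec:psi}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $P=\prod_nP_n$, and let $I$ be the set of pairs $(n,H)$ with $n\in\N$ and $H$ a proper subgroup of $S_n$. For $J\in\omega$ and $p=(f_ns_n)_{n\in\N}\in P$, put
\[
I_J=\{(n,H)\in I:n\in J\},\qquad I_p=\{(n,H)\in I:s_n\in H\}.
\]
These sets have the finite intersection property. Indeed, take finitely many members of $\omega$, and $k$ elements of $P$. Since $\omega$ is non-principal, the given members of $\omega$ have a common element $n\geq k$. The $S_n$-components of the $k$ given elements generate a proper subgroup $H$ of $S_n$, and $(n,H)$ lies in all the corresponding sets.

So there is an ultrafilter $\U$ on $I$ containing every $I_J$ and every $I_p$. Define
\[
\psi:P\to G,\qquad \psi\big((f_ns_n)_{n\in\N}\big)=\lim_{(n,H)\to\U}f_n(H).
\]

Let $p=(f_ns_n)$ and $p'=(f'_ns'_n)$. We have $Hs_n=H$ for all $(n,H)\in I_p$, and $I_p\in\U$. So by \eqref{eq:mult},
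\[
\psi(pp')=\lim_{(n,H)\to\U}f_n(H)f'_n(Hs_n)=\lim_{(n,H)\to\U}f_n(H)f'_n(H)=\psi(p)\psi(p').
\]
Thus $\psi$ is a homomorphism. It is surjective, since for $g\in G$ the sequence $(t_n)$ from Lemma~\ref{lem:witness} is sent to $g$.

Finally, suppose that $f_ns_n=e$ for all $n$ in some $J\in\omega$. Then $f_n(H)=e$ for all $(n,H)\in I_J$, so $\psi(p)=e$. Hence $\psi$ factors through $\prod_{n\to\omega}P_n$.
\end{proof}

\begin{rem}
One sequence $(P_n)$ can serve for all finite groups at once. In the construction of $P_n$, replace $G$ by the direct product $\Gamma_n$ of all groups of order at most $n$, one of each isomorphism type. Given $G$, choose homomorphisms $\rho_n:\Gamma_n\to G$ which are onto for $n\geq|G|$, and set $\psi(p)=\lim_{(n,H)\to\U}\rho_n(f_n(H))$. The same proof applies, because $\{(n,H)\in I:n\geq|G|\}\in\U$.
\end{rem}

\end{document}
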